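\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CT}{CT}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Conj}{Conjecture}

\title[Four-dimensional unitarity in type $A_1$]{Four-dimensional unitarity and affine vertex algebras of type $A_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all levels at which the simple affine vertex algebra of $\mathfrak{sl}_2$ is graded unitary, that is, has the positivity that a four-dimensional superconformal field theory imposes on its vertex algebra. No assumption is made on the shape of the $R$-filtration. The levels are $k=-2+p/u$ with $p\leq 3$, $p+u$ odd and $k\neq -5/4$, and we compute the $R$-filtration and the Macdonald index for each of them. As an application, the same list constrains every graded unitary vertex algebra whose conformal vector is the Sugawara vector of an $\mathfrak{sl}_2$ current algebra.
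\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\mathfrak{sl}_2$, with standard basis $e,h,f$, trace form $(~|~)$ and nilpotent cone $\cN$. The affine Lie algebra $\affg$ is spanned by the elements $y(l)$, $y\in\g$, $l\in\Z$, and a central element $K$, with
\[
[y(l),y'(l')]=[y,y'](l+l')+l(y|y')\delta_{l+l',0}K .
\]
We write $V^k(\g)$ for the universal affine vertex algebra at level $k$ and $V_k(\g)$ for its simple quotient. For $k\neq-2$ these have the Sugawara conformal vector $\omega$, of central charge $3k/(k+2)$.

Every four-dimensional $\mathcal N=2$ superconformal field theory produces a vertex algebra \cite{BLLPRR}. Arakawa and Moreau \cite{AM} computed the associated varieties of the affine vertex algebras of the Deligne series, whose first member is $V_{-4/3}(\g)$, and noticed that they agree with the Higgs branches of the corresponding theories. Beem and Rastelli \cite{BR} conjectured that this always happens. The associated variety does not, however, tell which vertex algebras come from four dimensions: for $V_k(\g)$ it is $\cN$ at every non-integral admissible level.

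A finer criterion is unitarity of the four-dimensional theory, which was axiomatized by Ardehali, Beem, Lemos and Rastelli \cite{ABLR}. Let $V=\bigoplus_{w\in\Z_{\geq0}}V_w$ be a purely even vertex operator algebra with $V_0=\C\vac$. In this case their axioms (those of four-dimensional type, in cohomological degree zero) read as follows. We call $V$ \emph{graded unitary} if it has an antilinear involution, with invariant Hermitian form $\bra~,~\ket$ normalized by $\bra\vac,\vac\ket=1$, and an exhaustive increasing filtration $F_\bullet$ by graded subspaces, the \emph{$R$-filtration}, such that
\begin{itemize}
\item[(U1)] $F_{-1}=0$, $F_0=\C\vac$ and $V_1+\C\omega\subset F_1$;
\item[(U2)] $F$ is \emph{good}: for $v\in F_r$, the operator $v_{(l)}$ maps $F_s$ to $F_{r+s}$ for all $l$, and to $F_{r+s-1}$ for $l\geq0$;
\item[(U3)] the form is nondegenerate on each $F_r$, and $(-1)^r\bra~,~\ket$ is positive definite on $V^r=F_r\cap F_{r-1}^\perp$.
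\end{itemize}

The filtration is not part of the data of $V$, and this is the main difficulty in classifying graded unitary vertex algebras. In \cite{ABLR} it is \emph{assumed} for $V_k(\g)$ that $F$ counts currents and conformal vectors. Under this assumption the sign of the Kac--Kazhdan determinant excludes all levels but $k=-2+2/u$, $u$ odd. Positivity at those levels and the removal of the assumption are posed there as problems. See \cite{Kul} for conditional results in higher rank. Beem and Kulkarni \cite{BK} then observed that $\Z_2$-gaugings of Argyres--Douglas theories give other admissible levels, whose filtrations evade the determinant argument.

Our main result is the unconditional classification.

\begin{Th}\label{Th1}
Let $k\in\C$, $k\neq-2$. Then $V_k(\g)$ is graded unitary if and only if
\[
k+2=\frac pu,\qquad p\in\{1,2,3\},\quad p+u\ \text{odd},\quad (p,u)\neq(3,4),
\]
where $p,u$ are coprime positive integers.
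\end{Th}

The series $p=2$ is the one expected in \cite{ABLR}. The main content of the theorem is that there are exactly two more series. For $p=3$ and $p=1$, the vertex algebra is the invariant part of a larger one under $\Z_2$ and $SU(2)$, respectively. For instance, $V_{-3/2}(\g)$ is the $SU(2)$-invariant part of the vertex algebra of $\mathcal N=4$ Yang--Mills theory with gauge algebra $\mathfrak{su}(2)$. The remaining levels, apart from $k=-5/4$, are excluded because the module of spin $1/2$ has nontrivial monodromy with itself.

We also determine the filtration. Let $V^r_w[i]$ be the subspace of $V^r\cap V_w$ on which $h(0)=2i$. The \emph{Macdonald index} is
\[
\chi=\sum_{w,r,i}\dim V^r_w[i]\;q^wT^r\xi^i .
\]
Put $t=qT$, $(z)_n=(z;q)_n$, $(z_1,z_2,\dots)_\infty=(z_1)_\infty(z_2)_\infty\cdots$, and
\[
H_N=\sum_{i=-N}^N\frac{(q)_{2N}}{(q)_{N-i}(q)_{N+i}}\,\xi^i .
\]

\begin{Th}\label{Th2}
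Let $k$ be as in Theorem \ref{Th1}, and write $1/(k+2)=m+x_0$ with $m\in\Z_{\geq0}$ and $x_0\in\{0,\frac13,\frac12,\frac23\}$. The graded unitary structure of $V_k(\g)$ is unique up to automorphism, and
\begin{equation}\label{eq:index}
\chi=\sum_{N_0\geq\dots\geq N_m\geq0}
\frac{q^{N_1^2+\dots+N_m^2}\;t^{N_0+\dots+N_{m-1}}}{(q)_{N_0-N_1}\cdots(q)_{N_{m-1}-N_m}}\;\gamma_{N_m}H_{N_0},
\end{equation}
where, for $x_0=0,\frac13,\frac12,\frac23$ respectively,
\[
\gamma_N=\frac1{(q)_N^2}-\frac1{(q)_{N-1}(q)_{N+1}},\qquad \frac{q^{N^2}}{(q)_{2N}},\qquad \delta_{N,0},\qquad \frac{t^N}{(q)_{2N}} .
\]
\end{Th}

For $m\geq1$ the $R$-filtration is induced by the inverse Hamiltonian reduction of Adamovi\'c (Proposition \ref{Pro:if}). For $p=2$ this is the filtration proposed in \cite{BMR}; see also \cite{Song}.

Theorem \ref{Th1} applies to all theories with $SU(2)$ flavor symmetry that saturate the Sugawara bound of \cite{BLLPRR}.

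\begin{Co}\label{Co1}
Let $U$ be a graded unitary vertex operator algebra and let $\g\subset U_1$ be a subalgebra of level $k\neq-2$ that is stable under the involution. If the conformal vector of $U$ is the Sugawara vector of $\g$, then $k$ is one of the levels of Theorem \ref{Th1}.
\end{Co}

It also shows how far unitarity accounts for the observation of \cite{AM}. The \emph{Higgs ring} of a graded unitary vertex algebra is the subalgebra $\bigoplus_w V_w/(F_{w-1}\cap V_w)$ of $\gr^FV$.

\begin{Co}\label{Co2}
If $V_k(\g)$ is graded unitary and $k\neq0$, its Higgs ring is $\C[\cN]$. The spectrum of this ring is the associated variety if and only if $p\neq1$.
\end{Co}

The proofs start from a grading of $V_k(\g)$, for every real $k$, which has the signs (U3) and is the only candidate for the $R$-grading. These are the signs predicted by Schmid and Vilonen \cite{SV} for Hodge filtrations on representations; see also \cite{DV}. We obtain the grading from Kostant's Laplacian by splitting the differential in two, as Beem and Garner \cite{BG} do in semi-infinite cohomology. The question is then for which $k$ it satisfies (U2). Its character is computed with the Gaussian operator of Cherednik \cite{Ch}, which was applied to Macdonald indices in \cite{KSY}. The comparison with a good filtration uses functional models in the style of \cite{FS,FFT,JM}. These last steps are specific to $\mathfrak{sl}_2$, and we do not obtain a classification in higher rank or for the Virasoro algebra.

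\section{Polarizations of affine vertex algebras}

A \emph{polarization} of a finite-dimensional Hermitian space $E$ is an orthogonal decomposition $E=\bigoplus_rE^r$ such that $(-1)^r\bra~,~\ket$ is positive definite on $E^r$. It is determined by the filtration $F_rE=\bigoplus_{s\leq r}E^s$. Changing the sign on the odd summands gives a positive definite form $(~,~)$. We write $*$ and $\dagger$ for adjoints with respect to $\bra~,~\ket$ and $(~,~)$. A map $d$ of polarized spaces is \emph{horizontal} if $d=a+b$ with $a$ of degree $0$ and $b$ of degree $1$. In that case $d^*=a^\dagger-b^\dagger$.

\begin{Lem}\label{Lem:linear}
Let $C_3\xrightarrow{d_3}C_2\xrightarrow{d_2}C_1\xrightarrow{d_1}C_0$ be a complex of finite-dimensional nondegenerate Hermitian spaces, with $d_1$ surjective. Suppose that $d^*d+dd^*$ acts on $C_1$ and $C_2$ by a real number $\lambda$, that $C_1,C_2,C_3$ are polarized, and that $d_2,d_3$ are horizontal. Then $C_0$ has a unique polarization for which $d_1$ is horizontal. It satisfies
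\[
F_rC_0=d_1(F_{r-1}C_1)\ \text{ if }\lambda\leq0,\qquad F_rC_0=(d_1^*)^{-1}(F_rC_1)\ \text{ if }\lambda\geq0 .
\]
\end{Lem}

\begin{proof}
Write $d_s=a_s+b_s$ for $s=2,3$. Then $a_2a_3=b_2b_3=a_2b_3+b_2a_3=0$. Consider the graded subspaces
\[
P=\ker a_3^\dagger\cap\ker b_3^\dagger\subset C_2,\qquad N=\ker a_2^\dagger\cap\ker b_2^\dagger\subset C_1,\qquad Z=a_2b_3C_3\subset C_1 .
\]
We have $Z=d_2b_3C_3\subset\ker d_1$ and
\begin{equation}\label{eq:C1}
C_1^r=N^r+a_2P^r+b_2P^{r-1}+Z^r .
\end{equation}
Put $S=a_2^\dagger a_2$ and $S'=b_2^\dagger b_2$. Separating degrees in the Laplacian of $C_2$, we find that on $P$
\[
a_2^\dagger b_2=b_2^\dagger a_2=0,\qquad S-S'=\lambda .
\]
Since $a_3^\dagger S=0$ and $b_3^\dagger S'=0$, the space $P$ is stable under $S$ and $S'$. They are commuting nonnegative operators on it, so $(Sv,S'v)\geq0$ for $v\in P$.

For $v\in P$ put $\pi(v)=d_1a_2v=-d_1b_2v$. The identity
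\[
\bra d_1v,d_1v'\ket=\lambda\bra v,v'\ket-\bra d_2^*v,d_2^*v'\ket\qquad(v,v'\in C_1)
\]
gives $\bra\pi(v),\pi(v')\ket=-\bra Sv,S'v'\ket$ for $v,v'\in P$. It also shows that $d_1$ multiplies the form on $N$ by $\lambda$, and that $d_1N\perp\pi(P)$. Set
\[
C_0^r=\pi(P^{r-1})+d_1N^{r-\epsilon},
\]
where $\epsilon=0$ if $\lambda\geq0$ and $\epsilon=1$ otherwise. These spaces are mutually orthogonal, they span $C_0$ by \eqref{eq:C1}, and $(-1)^r\bra~,~\ket$ is nonnegative on $C_0^r$. As $C_0$ is nondegenerate, they form a polarization. By \eqref{eq:C1}, $d_1$ is horizontal.

Conversely, suppose that $d_1=a_1+b_1$ is horizontal for some polarization. Surjectivity of $d_1$ gives $d_1d_1^*=\lambda$, so $a_1a_1^\dagger-b_1b_1^\dagger=\lambda$, and also $\ker a_1^\dagger\cap\ker b_1^\dagger=0$. Hence $b_1$ is surjective if $\lambda\leq0$, and $a_1^\dagger$ is injective if $\lambda\geq0$. This gives the two formulas, and with them uniqueness.
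\end{proof}

Let $k$ be real. Throughout we put
\[
V=V_k(\g),\qquad \kappa=k+2,\qquad x=1/\kappa,\qquad \lambda(w,j)=\kappa w-j(j+1),
\]
and we let $V_{w,j}$ be the $\g$-isotypic component of spin $j$ in $V_w$. The \emph{charge} is the eigenvalue of $h(0)/2$. Let $\affg_\pm$ be the span of the $y(\pm l)$, $l>0$. Write $y^*$ for the conjugate transpose of $y$, and give $V$ the nondegenerate Hermitian form with $y(l)^*=y^*(-l)$ and $\bra\vac,\vac\ket=1$.

Give $\affg_-$ the positive form $\bra y(-l),y'(-l')\ket=\delta_{l,l'}(y|y'^*)$. Let $C_s=\Lambda^s\affg_-\otimes V$ be the Chevalley--Eilenberg complex, with differential $d$. On its component of weight $w$ and spin $j$,
\begin{equation}\label{eq:Kostant}
d^*d+dd^*=\lambda(w,j).
\end{equation}
For $k\in\Z_{\geq0}$ this is Kostant's formula in the affine case \cite[Theorem 3.4.2]{Kum}. Now $d^*$ is given by a formula in the action of $\affg_+$, which makes sense on $V^k(\g)$. There \eqref{eq:Kostant} is, in each weight, polynomial in $k$, and it holds for all large integers $k$. So it holds for all $k$, on every quotient of $V^k(\g)$.

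\begin{Th}\label{Th:pol}
The spaces $V_w$ have unique $\g$-stable polarizations such that $\vac\in V^0$ and all $y(-l)$, $l>0$, are horizontal. Grade $C_\bullet$ through its factor $V$, and write $d=a+b$. In weight $w>0$ and spin $j$ the following hold, with $\lambda=\lambda(w,j)$.
\begin{enumerate}
\item If $\lambda\leq0$, then $F_r\cap V_{w,j}\subset\affg_-F_{r-1}$.
\item If $\lambda\geq0$, then $v\in V_{w,j}$ lies in $F_r$ if and only if $\affg_+v\subset F_r$.
\item The complex $(C_\bullet,a)$ is exact if $\lambda>0$, and $(C_\bullet,b)$ is exact if $\lambda<0$. If $\lambda=0$, the homologies of $a$, $b$ and $d$ are all represented by one graded subspace of $C_\bullet$.
\end{enumerate}
\end{Th}

\begin{proof}
In weight $w$ the spaces $C_s$, $s\geq1$, involve only $V_{w'}$ with $w'<w$. Existence, uniqueness, (1) and (2) therefore follow from Lemma \ref{Lem:linear} by induction on $w$. The formulas of that lemma show that $F_r$ is $\g$-stable. For (3), put $\Delta_a=aa^\dagger+a^\dagger a$ and $\Delta_b=bb^\dagger+b^\dagger b$. By \eqref{eq:Kostant}, $\Delta_a-\Delta_b=\lambda$ and $a^\dagger b+ba^\dagger=0$. This settles the case $\lambda\neq0$. If $\lambda=0$, then $d$ vanishes on $\ker\Delta_a=\ker\Delta_b$, and $da^\dagger+a^\dagger d=\Delta_a$.
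\end{proof}

From now on $F$ denotes this filtration, and $M=\gr^FV$. The $y(l)$, $l\geq0$, preserve $F$ and act on $M$. For $l>0$, $y(-l)$ induces an operator $y^+(-l)$ of degree one on $M$, and these operators commute.

Suppose that $V_k(\g)\neq\C$ is graded unitary, for some complex $k\neq-2$. By (U1) and (U3) the form is negative on $V_1$ and on $\omega$. So the involution defines a compact real form of $\g$, which we may take to be the standard one, and $-2<k<0$. By (U2) and adjointness, the $y(0)$ preserve each $V^r$ and the $y(-l)$ are horizontal. Thus \emph{the $R$-filtration must be $F$}. This proves the uniqueness in Theorem \ref{Th2}.

\begin{Lem}\label{Lem:compare}
Let $G$ be a good filtration of $V$ by graded subspaces, with $G_{-1}=0$ and $V_1\subset G_1$. Suppose that $\gr^GV/\affg_-\gr^GV$ has only components with $\lambda(w,j)\geq0$. Then $G_r\subset F_r$ for all $r$.
\end{Lem}

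\begin{proof}
Use induction on $w$, and then on $r$. If $\lambda(w,j)\geq0$, apply Theorem \ref{Th:pol} (2). Otherwise $G_r\cap V_{w,j}\subset G_{r-1}+\affg_-G_{r-1}$.
\end{proof}

\begin{Lem}\label{Lem:inj}
If $k<0$, then $F_0=\C\vac$ and $e^+(-1)$ is injective on $M$.
\end{Lem}

\begin{proof}
A vector of $F_0$ of minimal positive weight has weight one, since otherwise it is singular. This is impossible because $V_1$ is negative definite.

Let $y=y^*\neq0$. The kernel of $y^+(-1)$ is $\affg_+$-stable. If it is nonzero, represent an element of minimal weight by $v\in V^r$. Then $y(-1)v\in V^r$ and $y(1)v\in V^{r-1}$. Hence the two sides of
\[
k(y|y)\bra v,v\ket=\bra y(-1)v,y(-1)v\ket-\bra y(1)v,y(1)v\ket
\]
have different signs. So $y^+(-1)$ is injective.

The vectors of $M$ killed by a power of $e^+(-1)$ form a $\g$-submodule. Suppose it contains a nonzero finite-dimensional submodule. The annihilator of the latter in $S(\g)$, acting by the $y^+(-1)$, is an invariant ideal whose radical contains $e$, hence all of $\g$. This contradicts the previous paragraph.
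\end{proof}

We will use the following construction \cite[\S4]{Li}. Assign degrees to some generators of a vertex superalgebra, and filter it by the total degree of normally ordered monomials in their derivatives. If each singular term in the product of two generators has degree at most the sum of their degrees minus one, the filtration is good. Its associated graded is then a supercommutative differential algebra with the same generators. Let $G^0$ be the filtration of $V$ obtained by giving degree one to $\g$ and $\omega$.

\begin{Lem}\label{Lem:degree}
$V_{w,j}\subset G^0_{\lfloor(w+j)/2\rfloor}$.
\end{Lem}

\begin{proof}
The Casimir element vanishes in $\gr^{G^0}V$, so this algebra is a quotient of $\C[J_\infty\cN]\otimes\C[\omega,\partial\omega,\dots]$. The arc space $J_\infty\cN$ is integral \cite[Appendix]{Mus}. Hence the double cover $\C^2\to\cN$ embeds $\C[J_\infty\cN]$ in $\C[J_\infty\C^2]$. By the Cauchy formula, a polynomial of degree $2r$ and spin $j$ in the latter ring contains at least $r-j$ derivatives. So an element of $\C[J_\infty\cN]$ of degree $r$ and spin $j$ has weight at least $2r-j$. Each factor $\partial^l\omega$ adds one to the degree and at least two to the weight.
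\end{proof}

\section{The character of the polarization}

Let $s_j=\xi^{-j}+\dots+\xi^j$, $j\in\Z_{\geq0}$. For a power series $\chi$ in $q$ whose coefficients are combinations of the $s_j$ over $\mathbb Q(T)$, define
\begin{align*}
A&=(t,t\xi,t\xi^{-1})_\infty\,\chi=\sum_jA_js_j=\sum_{w,j}A_{w,j}\,q^ws_j,\\
B&=(q,q\xi,q\xi^{-1})_\infty\,\chi=\sum_jB_js_j=\sum_{w,j}B_{w,j}\,q^ws_j .
\end{align*}
Fix $p\geq1$. If $p\geq2$, let $j_1<j_2<\cdots$ be the positive integers congruent to $0$ or $-1$ modulo $p$. If $p=1$, this sequence is empty. We say that $\chi$ has \emph{slope} $x\geq0$ if its constant term is $1$ and, for all $w>0$:
\begin{itemize}
\item $A_{w,j}=0$ if $w<xj(j+1)$, and $B_{w,j}=0$ if $w>xj(j+1)$;
\item if $w=xj(j+1)$, then $A_{w,j}=T^sB_{w,j}$ when $j=j_s$, and $A_{w,j}=B_{w,j}=0$ when $j$ is not one of the $j_s$.
\end{itemize}

\begin{Lem}\label{Lem:slope}
There is at most one series of slope $x$. If $\kappa=p/u$ in lowest terms, the character of the polarization of $V$ has slope $u/p$.
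\end{Lem}

\begin{proof}
Both $A_{w,j}$ and $B_{w,j}$ equal the coefficient of $q^ws_j$ in $\chi$ plus terms from lower weights. So the conditions determine $\chi$ recursively.

For the character of $V$, the series $B$ and $A$ are the graded Euler characteristics of $(C_\bullet,a)$ and $(C_\bullet,b)$. If $p=1$, then $V=V^k(\g)$ by \cite{GK}, and $H_s(\affg_-,V)=0$ for $s>0$. If $p\geq2$, then $V$ has a resolution by Weyl modules with top spins $0,j_1,j_2,\dots$ (see \cite[\S2]{MY}), so $H_s(\affg_-,V)$ is irreducible of spin $j_s$. Now apply Theorem \ref{Th:pol} (3).
\end{proof}

We recall some facts on the Rogers polynomials
\[
P_j=\sum_{i=-j}^j\frac{(t)_{j-i}(t)_{j+i}}{(q)_{j-i}(q)_{j+i}}\,\xi^i
\]
from \cite[Chapter 7]{GR}. They are orthogonal for the form
\[
[g,g']=\frac{(q)_\infty}{2(t)_\infty}\CT\Big(gg'\,\frac{(\xi,\xi^{-1})_\infty}{(t\xi,t\xi^{-1})_\infty}\Big),
\]
where $\CT$ is the constant term in $\xi$. For $t=0$ the $H_N$ are orthogonal, of square norm $(q)_{2N}$. Rogers' connection formula gives
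\[
\frac{H_N}{(q)_{2N}}=\sum_{j\leq N}\frac{t^{N-j}(1-tq^{2j})}{(q)_{N-j}(t)_{N+j+1}}\,P_j .
\]
Define a self-adjoint operator $\nabla$ by $\nabla P_j=t^jq^{j^2}P_j$. Bailey's lemma \cite[Chapter 3]{And}, in the form
\[
\sum_{L=j}^N\frac{t^Lq^{L^2}}{(q)_{N-L}(q)_{L-j}(tq)_{L+j}}=\frac{t^jq^{j^2}}{(q)_{N-j}(tq)_{N+j}},
\]
turns the connection formula into
\begin{equation}\label{eq:nabla}
\nabla\frac{H_N}{(q)_{2N}}=t^N\sum_{L\leq N}\frac{q^{L^2}}{(q)_{N-L}}\,\frac{H_L}{(q)_{2L}} .
\end{equation}

\begin{Lem}\label{Lem:shift}
Let $\chi=\sum_N\gamma_NH_N$ have slope $x$. Then $\chi'=\sum_N\gamma'_NH_N$ has slope $x+1$, where
\[
\gamma'_N=t^N\sum_{L\leq N}\frac{q^{L^2}}{(q)_{N-L}}\,\gamma_L .
\]
\end{Lem}

\begin{proof}
We have $\gamma_N=[A,H_N]/(q)_{2N}$ and $B_j=[A,s_j]$. By \eqref{eq:nabla}, the series attached to $\chi'$ is therefore $A'=\nabla A$. Write $\nabla s_j=\sum_{j'\leq j}n_{jj'}s_{j'}$, so that
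\begin{equation}\label{eq:AB}
A'_j=\sum_{j'\geq j}n_{j'j}A_{j'},\qquad B'_j=\sum_{j'\leq j}n_{jj'}B_{j'},\qquad n_{jj}=T^jq^{j(j+1)} .
\end{equation}
The $H_N$ are unitriangular over $\Z[q]$ with respect to the $s_j$, so \eqref{eq:nabla} shows that $n_{jj'}\in\Z[q,T]$.

Fix $T$. The monic multiple of $P_j$ tends to $s_j$ as $q\to0$. It is invariant under $(q,t)\mapsto(q^{-1},t^{-1})$, so it also tends to $s_j$ as $q\to\infty$. Consequently, for $j'<j$, only powers $q^w$ with $j'(j'+1)<w<j(j+1)$ occur in $n_{jj'}$. By \eqref{eq:AB}, $A'_j$ has order at least $(x+1)j(j+1)$ in $q$, and $B'_j$ has degree at most that number. The coefficients of this power in $A'_j$ and $B'_j$ are $T^j$ times the coefficients of $q^{xj(j+1)}$ in $A_j$ and $B_j$. The lemma follows.
\end{proof}

\begin{Pro}\label{Pro:char}
Let $x=m+x_0>0$ with $m\in\Z_{\geq0}$ and $x_0\in\{0,\frac13,\frac12,\frac23\}$. The character of the polarization of $V$ is \eqref{eq:index}. If $m\geq1$, then $t^{-i}$ times its coefficient of $\xi^i$ converges $q$-adically, as $i\to\infty$, to $\mathcal E/(q,t)_\infty$, where
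\begin{align}
\mathcal E&=\sum_{N\geq0}q^{mN^2}t^{(m-1)N}\gamma_N\,\mathcal R_m(tq^{2N}),\label{eq:E}\\
\mathcal R_m(t)&=\sum_{L_1\geq\dots\geq L_{m-1}\geq0}\frac{q^{L_1^2+\dots+L_{m-1}^2}\;t^{L_1+\dots+L_{m-1}}}{(q)_{L_1-L_2}\cdots(q)_{L_{m-2}-L_{m-1}}(q)_{L_{m-1}}}.\nonumber
\end{align}
\end{Pro}

\begin{proof}
By Lemmas \ref{Lem:slope} and \ref{Lem:shift}, it is enough to check that $\sum_N\gamma_NH_N$ has slope $x_0$.

For $x_0=0$ this series is $1/(q,q\xi,q\xi^{-1})_\infty$, for which $B=1$. For $x_0=\frac12$ and $\frac13$ it is $1$ and $\sum_iq^{i^2}\xi^i/(q)_\infty$. These are the characters of the unitary vertex algebras $V_0(\g)$ and $V_1(\g)$, which lie in degree zero. For $x_0=\frac23$ it is the even part of $1/(t^{1/2}\xi^{1/2},t^{1/2}\xi^{-1/2})_\infty$. Now $V_{-1/2}(\g)$ is the even part of the $\beta\gamma$-system, that is, of the free hypermultiplet. It is graded unitary, with degree equal to half the number of generators (see \cite{BG}), so this is its character.

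For the limit, write $N_0=i+s$ in \eqref{eq:index}. The coefficient of $\xi^i$ in $H_{i+s}$ tends to $1/(q)_s$, and $\sum_st^s/(q)_s=1/(t)_\infty$. Also $(q)_{N_0-N_1}$ tends to $(q)_\infty$. Finally substitute $N_m=N$ and $N_s=N+L_s$ for $0<s<m$.
\end{proof}

\section{Proof of the ``if'' part and of Theorem \ref{Th2}}\label{sec:if}

The levels of Theorem \ref{Th1} are those with $x>0$ and
\[
x\in\tfrac12+\Z,\qquad\text{or}\qquad x\in\tfrac23\Z,\ x\neq\tfrac43 .
\]
The cases $x=\frac12$ and $x=\frac23$ were treated in the last proof. So let $m=\lfloor x\rfloor\geq1$.

Let $W$ be the simple Virasoro vertex algebra of central charge $13-6x-6/x$, with conformal vector $\tau$. Let $\Pi$ be generated by Heisenberg fields $\cc,\dd$, with $(\cc|\cc)=(\dd|\dd)=0$ and $(\cc|\dd)=2$, and by $e^{\pm\cc}$. Let $\Pi^{1/2}$ be its extension by $e^{\pm\cc/2}$. By \cite{Ada} there is an embedding $V\hookrightarrow W\otimes\Pi$ with
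\begin{gather*}
e=e^{\cc},\qquad h=\dd+\tfrac k2\cc,\qquad f=\big(\kappa\tau_{(-1)}-\nu_{(-1)}^2-(k+1)\nu_{(-2)}\big)e^{-\cc},\\
\omega=\tau+\tfrac12\cc_{(-1)}\dd-\tfrac12\partial\dd+\tfrac k4\partial\cc,
\end{gather*}
where $\nu=\frac12\dd-\frac k4\cc$. Call \emph{depth} the difference between weight and charge. It is nonnegative, and $e(-1)$ preserves it. The algebra $W\otimes\Pi$ is strongly generated by $e^{\pm\cc}$, $h$ and $\omega$, since $\cc=e^{-\cc}\partial e^{\cc}$. Moreover $h$, $\omega$ and all derivatives have positive depth. Thus negative powers of $e$ are not needed in fixed depth and large charge, and there $V$ and $W\otimes\Pi$ coincide.

\subsection*{The extended algebra}
If $x\in\frac12+\Z$, put $\tilde W=W$, $\tilde V=V$ and $\Gamma=1$, and disregard the fields $\phi$, $\psi$ below.

Let $x\in\frac23\Z$, where for the moment we allow $x=\frac43$. There is a simple vertex superalgebra $\tilde W$ with an action of a group $\Gamma$, such that $\tilde W^\Gamma=W$. It is generated over $W$ by a space $D$ of primary vectors $\phi^\alpha$ of weight $\Delta=\frac{3x}4-\frac12$ satisfying
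\begin{equation}\label{eq:null}
\partial^2\phi^\alpha=x\,\tau_{(-1)}\phi^\alpha .
\end{equation}
For $p=3$ it is the simple current extension of $W$, with $\Gamma=\Z_2$ and $D=\C$ \cite{JM,CKL}. For $p=1$ it is the doublet algebra, with $\Gamma=SL_2$ and $D=\C^2$ \cite{FFT,AdM13,ACGY}. In the latter case the $\Gamma$-isotypic component of dimension three starts in weight $2x-1$, and $\phi^\alpha$ has parity $x/2$. In both cases
\begin{equation}\label{eq:OPE}
\phi^\alpha(z)\phi^\beta=\epsilon^{\alpha\beta}\sum_{w\geq0}z^{w-2\Delta}\varphi_w+\varphi^{\alpha\beta}(z),\qquad \varphi_w\in W_w,\quad\varphi_0=\vac,
\end{equation}
where $\epsilon$ is an invariant pairing. The term $\varphi^{\alpha\beta}(z)$ is zero for $p=3$ and is $O(z^{x/2})$ for $p=1$. Equation \eqref{eq:null} gives the recursion $w(w+1-2x)\varphi_w\equiv x\,\tau\varphi_{w-2}$ modulo monomials containing a derivative. Hence
\begin{equation}\label{eq:lead}
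\varphi_{2r}=c_r\tau^r+(\text{monomials of length}<r),\qquad c_r\neq0 .
\end{equation}

The vectors $\psi_+^\alpha=\phi^\alpha\otimes e^{\cc/2}\in\tilde W\otimes\Pi^{1/2}$ have weight $3x/4$. They are singular for $\affg$ and generate $\g$-modules of spin $\frac12$ \cite{Ada,ACGY}. Put $\psi_-^\alpha=f(0)\psi_+^\alpha$, and let $\tilde V$ be generated by $V$ and the $\psi_\pm^\alpha$. Then $\tilde V$ is integrable over $\g$. As depths are nonnegative, so are its weights. The operator $e(-1)$ is locally nilpotent on $\tilde V^\Gamma/V$, so this quotient is an integrable $\affg$-module with weights bounded below. Since $k<0$ it is zero, that is,
\[
\tilde V^\Gamma=V .
\]

\subsection*{Two good filtrations}
Now exclude $x=\frac43$. For $x\in\frac23\Z$, let $n$ be the integer nearest to $x$. Then
\begin{equation}\label{eq:ineq}
3x\leq4n-2 .
\end{equation}
Filter $\tilde W$ by giving degree $1$ to $\tau$ and degree $(n-1)/2$ to $\phi^\alpha$. By \eqref{eq:ineq}, the singular terms in \eqref{eq:OPE} have $w\leq2n-3$, hence degree at most $n-2$. So this filtration is good. Give degrees $0,1,i$ to $\cc,\dd,e^{i\cc}$. We obtain a good filtration $\cG$ of $\tilde W\otimes\Pi^{1/2}$, with $\g,\omega\subset\cG_1$.

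Filter $\tilde V$ by giving degree $1$ to $\g$ and $\omega$, and degree $n/2$ to $\psi^\alpha_\pm$. Call this filtration $G$. The singular terms in a product of two $\psi$'s have spin at most $1$ and weight at most $\frac{3x}2-1\leq2n-2$. They are $\Gamma$-invariant, because for $p=1$ the other component starts in depth $2x-1$. So they lie in $G^0_{n-1}$ by Lemma \ref{Lem:degree}, and $G$ is good.

\begin{Lem}\label{Lem:GF}
$G_r\cap V\subset F_r$ for all $r$.
\end{Lem}

\begin{proof}
Let $Q$ be the quotient of $\gr^G\tilde V$ by the differential ideal generated by $\g$. It is generated by the derivatives of $\omega$ and $\psi^\alpha_\pm$. By Lemma \ref{Lem:compare}, it is enough to show that a vector of $Q$ of spin $j$ has weight at least $xj(j+1)$.

The coefficient of $z^s$ in $\psi_+^\alpha(z)\psi_+^\beta$ has spin $1$ and weight $\frac{3x}2+s$. If $s<x/2$, this weight is less than $2x$. The coefficient then lies in $V$, and in $G^0_n$ by Lemma \ref{Lem:degree}. Having nonzero charge, it vanishes in $Q$. Therefore any linear form on $Q$, evaluated on $\psi_+^{\alpha_1}(z_1)\cdots\psi_+^{\alpha_N}(z_N)$, is a polynomial that vanishes to order at least $x/2$ on each diagonal. So a nonzero product of $N$ derivatives of the $\psi^\alpha_+$ has weight at least
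\[
\frac{3x}4N+\frac x2\binom N2=x\,\frac N2\Big(\frac N2+1\Big).
\]
A monomial of charge $j$ has $N\geq2j$ such factors.
\end{proof}

\begin{Lem}\label{Lem:bound}
The Hilbert series of $\gr^\cG W$ is at most $\mathcal E$, coefficient by coefficient.
\end{Lem}

\begin{proof}
The differential algebra $\C[\tau,\partial\tau,\dots]/(\tau^m,\partial(\tau^m),\dots)$ has Hilbert series $\mathcal R_m(t)$ \cite{FF,FS}. If $x=m+\frac12$, then $\tau^m=0$ in $\gr W$ \cite{FF}, and we are done.

Let $x\in\frac23\Z$ and $R=\gr^\cG\tilde W$. By \eqref{eq:null}, $\tau\phi^\alpha=0$ in $R$. In degree $n-1$, the class of $\varphi_w$ is zero for $w<2n-2$ and is a differential polynomial in $\tau$ for all $w$. By \eqref{eq:OPE} and \eqref{eq:lead}, $\tau^{n-1}$ is a nonzero multiple of some $\partial^s\phi^\alpha\cdot\phi^\beta$. It follows that $\tau^n=0$ in $R$.

If $x_0\in\{0,\frac13\}$, so that $n=m$, filter $R$ by the number of factors $\phi$. If $x_0=\frac23$, so that $n=m+1$, filter it by the number of factors $\tau$. In each case the associated graded algebra is a $\Gamma$-equivariant quotient of the differential algebra $R'$ with relations
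\[
\tau^m=0,\qquad \tau\phi^\alpha=0,\qquad \phi^\alpha(z)\phi^\beta(0)=O(z^\ell),\qquad \ell=\lceil m/2\rceil .
\]
Indeed $\ell=2m-2\Delta$ for $p=3$, and $\ell=x/2=2m-1-2\Delta$ for $p=1$. The parity of $\phi^\alpha$ is that of $\ell$.

Evaluate linear forms on $\tau(v_1)\cdots\tau(v_r)\phi(z_1)\cdots\phi(z_{2N})$. This identifies the dual of the corresponding component of $R'$ with the space of polynomials
\begin{equation}\label{eq:model}
\prod_{s,s'}(v_s-z_{s'})\prod_{s<s'}(z_s-z_{s'})^\ell\cdot g(v;z).
\end{equation}
Here $g$ takes values in $(D^*)^{\otimes2N}$, is symmetric in the $v_s$, vanishes when $m$ of them coincide, and is invariant under simultaneous permutations of the $z_s$ and the tensor factors. So $R'^{\,\Gamma}$ has Hilbert series
\[
\sum_Nq^{2N\Delta+\ell N(2N-1)}\,T^{N(n-1)}\,\sigma_N\,\mathcal R_m(tq^{2N}),
\]
where $\sigma_N=1/(q)_{2N}$ for $p=3$ and $\sigma_N=\gamma_N$ for $p=1$. For $x_0=0,\frac13,\frac23$ the exponent of $q$ is, respectively,
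\[
mN^2+(m-1)N,\qquad (m+1)N^2+(m-1)N,\qquad mN^2+mN .
\]
In each case the sum is \eqref{eq:E}.
\end{proof}

\begin{Pro}\label{Pro:if}
We have $F_r=\cG_r\cap V$ for all $r$, and $V$ is graded unitary. If $x\in\frac23\Z$, the coefficient of $z^{2n-2}$ in $\tau^{n-1}(z)\,\tau^{n-1}(0)$ is nonzero in $\gr^\cG W$.
\end{Pro}

\begin{proof}
Fix a depth, and let $E$ be the component of $W\otimes\Pi$ of that depth and of large charge $i$. Every element of $\gr^\cG(W\otimes\Pi)$ is a differential polynomial in $e^{\pm1}$, $h$, $\omega$ and the $\psi_+^\alpha$. The generators other than $e^{\pm1}$ have positive depth, so no negative power of $e$ is needed for $\gr E$. Hence $E\subset V$ and $\cG_rE\subset G_r$. By Lemma \ref{Lem:GF}, $\cG_rE\subset F_rE$.

In charge $i$, the Hilbert series of $\gr^\cG(W\otimes\Pi)$ is $t^i/(q,t)_\infty$ times that of $\gr^\cG W$. By Lemma \ref{Lem:bound} and Proposition \ref{Pro:char}, $\dim\gr^\cG_rE\leq\dim\gr^F_rE$ for all $r$. Both sides sum to $\dim E$, so these are equalities. Thus $\cG=F$ on $E$, and the bound of Lemma \ref{Lem:bound} is attained.

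The operator $e(-1)$ raises both degrees by exactly one. This is clear for $\cG$, and is Lemma \ref{Lem:inj} for $F$. Applying a high power of it, we get $F=\cG$ on all of $V$. So $F$ satisfies (U2), and (U1) and (U3) hold by Lemma \ref{Lem:inj} and Theorem \ref{Th:pol}.

As the bound is attained, the lowest step of the auxiliary filtration of $R^\Gamma$ is the corresponding part of $R'^{\,\Gamma}$. If $n=m$, take $N=0$ in \eqref{eq:model}, and let $g$ be the symmetrization of $\prod_{s<m}(v_{2s-1}-v_{2s})^2$. If $n=m+1$, then $\tau^{n-1}$ is a multiple of $\partial^\ell\phi\cdot\phi$, and we take $r=0$, $N=2$, $g=1$. In both cases the value of this linear form on $\tau^{n-1}(z)\tau^{n-1}(0)$ is a nonzero multiple of $z^{2n-2}$.
\end{proof}

Together with Proposition \ref{Pro:char}, this proves the ``if'' part of Theorem \ref{Th1}, and Theorem \ref{Th2}.

\section{Proof of the ``only if'' part and of the corollaries}

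Assume that $V\neq\C$ is graded unitary. We saw that $x$ is real, that $x>\frac12$, and that the $R$-filtration is $F$. We may assume that $x\notin\frac12+\Z$. Let $n\geq1$ be the integer nearest to $x$. Now $M$ is a commutative differential algebra. We first show that in low weights it hardly depends on $x$.

\begin{Lem}\label{Lem:rigid}
Let $V'=V_{k'}(\g)$ also be graded unitary, with $x'=1/(k'+2)$ and $M'=\gr^FV'$. Suppose that $|x'-n|<\frac12$ and $(x-n)(x'-n)\geq0$. In weights $w\leq6n-4$ there is a bigraded isomorphism $\theta\colon M\to M'$ with $\theta\vac=\vac$. It commutes with $\g$, with $\affg_+$, and with multiplication by the derivatives of the currents and of $\omega$.
\end{Lem}

\begin{proof}
For $0<w\leq6n-4$, the numbers $\lambda(w,j)$ have the same nonzero sign at the two levels, except possibly that one of them vanishes at $(w,j)=(2n,1)$. In that case the level in question has $\kappa=1/n$, so the homology of $d$ vanishes there. By Theorem \ref{Th:pol} (3), for each $(w,j)$ either $b$ is exact at both levels, or $a^\dagger$ is exact at both levels.

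We construct $\theta$ by induction on $w$. The maps $b_2\colon C_2\to C_1$ and $a_2^\dagger\colon C_1\to C_2$ involve only the actions of the $y^+(-l)$ and of $\affg_+$ in lower weights. So they correspond under $\theta$. In the first case $b_1$ identifies $M_{w,j}$ with the cokernel of $b_2$. In the second case $a_1^\dagger$ identifies it with the kernel of $a_2^\dagger$. This defines $\theta$. The relation $a_1^\dagger b_1=-b_2a_2^\dagger$, which is the degree one part of \eqref{eq:Kostant}, shows that $\theta$ commutes with both $b_1$ and $a_1^\dagger$. These two maps encode the actions of the $y^+(-l)$ and of $\affg_+$.

Let $L^+_{-s}$, $s\geq2$, be the operator on $M$ induced by $L_{-s}$. We show that $\theta L^+_{-s}v=L^+_{-s}\theta v$ for $v\in M_{w,j}$, by induction on $w$. If $w>0$ and $\lambda(w,j)\leq0$, use Theorem \ref{Th:pol} (1) and $[L^+_{-s},y^+(-l)]=0$. Otherwise $\lambda(w+s,j)>0$, so $M'_{w+s,j}$ has no nonzero $\affg_+$-invariants. It then suffices to note that $[y(l),L^+_{-s}]$ is $l\,y^+(l-s)$ for $0<l<s$, and is zero for $l\geq s$.
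\end{proof}

Let $L$ be the simple $\affg$-module of level $k$ with top space $\C^2$, of weight $3x/4$. It is a $V$-module. Indeed, either $V=V^k(\g)$, or $k$ is admissible with $p\geq3$ \cite{GK}, and then \cite{AdM95} applies. Since $L$ and $V$ are self-dual, there is a nonzero intertwining operator $L\times L\to V$ \cite[\S5]{FHL}. Its restriction to the top spaces is a series
\[
\Phi(z)=\sum_{w\geq0}z^{w-3x/2}\,\Phi_w,\qquad \Phi_w\colon\C^2\otimes\C^2\to V_w,
\]
where $\Phi_0$ is a nonzero invariant pairing. Let $\{y_\alpha\}$ be an orthonormal basis of $\g$. The operator $\Omega=\sum y_\alpha\otimes y_\alpha$ has eigenvalue $\frac12$ in spin $1$ and $-\frac32$ in spin $0$. We have
\begin{align}
y(l)\Phi(z)&=\Phi(z)\,(z^l\,y\otimes1+\delta_{l,0}\,1\otimes y)\qquad(l\geq0),\label{eq:equiv}\\
\kappa\,\partial_z\Phi(z)&=z^{-1}\Phi(z)\,\Omega+\sum_\alpha\sum_{l\geq0}z^l\,y_\alpha(-l-1)\,\Phi(z)\,(y_\alpha\otimes1).\label{eq:KZ2}
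\end{align}
Let $v_+\in\C^2$ be a highest weight vector, and put $\sigma=\Phi_{2n-1}(v_+\otimes v_+)$.

\begin{Lem}\label{Lem:Phi}
The image of every $\Phi_w$ lies in $F_n$, and $\sigma_{(1-2n)}\sigma\notin F_{2n-1}$.
\end{Lem}

\begin{proof}
The image of $\Phi_w$ has spins $0$ and $1$ only. For $w\leq2n$ it lies in $G^0_n\subset F_n$, by Lemma \ref{Lem:degree}. For $w>2n$ we have $\lambda(w,1)>0$, and the claim follows by induction from \eqref{eq:equiv} and Theorem \ref{Th:pol} (2).

Singular vectors of $V^k(\g)$ of positive weight have $\lambda(w,j)=0$, hence $w\geq2x$. So $V/C_2(V)$ agrees with $S(\g)$ in weights $w<2x$. There \eqref{eq:KZ2} reads
\[
\Phi_w\,(\kappa w-\tfrac32-\Omega)\equiv\sum_\alpha y_\alpha\,\Phi_{w-1}(y_\alpha\otimes1).
\]
The operator on the left is invertible for $0<w<2x$. Let $X=\sum y_\alpha\otimes y_\alpha\in S(\g)\otimes\operatorname{End}\C^2$, whose square is a nonzero multiple of the Casimir element. By induction, $\Phi_w$ is congruent to a nonzero multiple of $\Phi_0(X^w\otimes1)$. In particular $\sigma\notin C_2(V)$.

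Write $\sigma\in G^0_n$ in terms of monomials of length at most $n$. The only such monomial of weight $2n-1$ and charge $1$ without derivatives is $\omega^{n-1}e$. So the class of $\sigma$ in $\gr_n^FV$ is a differential polynomial $\mathcal P$ of degree $n$ in $\g$ and $\omega$, in which $\omega^{n-1}e$ has a nonzero coefficient. We must show that the coefficient of $z^{2n-2}$ in $\mathcal P(z)\mathcal P(0)$ is nonzero in $M$. It has weight $6n-4$.

For $n=1$ this is Lemma \ref{Lem:inj}. For $n\geq2$, apply Lemma \ref{Lem:rigid} with $x'=n$ if $n$ is even, and with a suitable $x'=n\pm\frac13$ if $n$ is odd. By Proposition \ref{Pro:if} these levels are graded unitary, and $M'$ embeds in $\gr^\cG W'\otimes\gr^\cG\Pi$, where $W'$ is the Virasoro algebra attached to $x'$. The currents map to the second factor. So the component of $\mathcal P$ of highest degree in the first factor is a nonzero multiple of $\tau^{n-1}\otimes e$. The last assertion of Proposition \ref{Pro:if} completes the proof.
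\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{Th1}]
Put $z_4=0$ and $z_{12}=z_1-z_2$. Consider the formal series
\[
\Psi=Y\big(\Phi(z_{12})\,\cdot\,,z_2\big)\,\Phi(z_3),
\]
defined on $(\C^2)^{\otimes4}$, and let $\beta=\bra\Psi,\vac\ket$. By \eqref{eq:equiv} and the commutator formula, $y(l)\Psi=\Psi\sum_sz_s^l\,y^{(s)}$ for $l\geq0$. Hence each matrix coefficient $\bra\Psi(\cdot),v\ket$ is the value of $\beta$ on a vector of $(\C^2)^{\otimes4}[z_1,z_2,z_3]$. By \eqref{eq:KZ2}, $\beta$ satisfies the Knizhnik--Zamolodchikov equation
\begin{equation}\label{eq:KZ4}
\partial_{z_1}\beta=x\,\beta\Big(\frac{\Omega_{12}}{z_1-z_2}+\frac{\Omega_{13}}{z_1-z_3}+\frac{\Omega_{14}}{z_1}\Big).
\end{equation}

By Lemma \ref{Lem:Phi} there is $v\in V^{2n}$, of weight $6n-4$, such that $g=\bra\Psi(v_+^{\otimes4}),v\ket$ is nonzero. The coefficients of $\Phi$ lie in $F_n$. By (U2), the singular terms in the product of two of them lie in $F_{2n-1}$, which is orthogonal to $v$. So $g$ contains no negative power of $z_2$. As $g$ is homogeneous,
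\[
g=(z_{12}\,z_3)^{-3x/2}\,P(z_1,z_2,z_3)
\]
with $P$ a nonzero polynomial.

Let $\mathbb K=\C(z_1,z_2,z_3)$, with the derivation $\partial_{z_1}$. Equation \eqref{eq:KZ4} makes $\mathbb K\otimes(\C^2)^{\otimes4}$ a differential module, and $\beta$ is a morphism from it to formal series whose image contains $g$. So the rank one module $\mathbb Kg$ is a subquotient of it. At the regular singular point $z_1=z_3$, the exponents of \eqref{eq:KZ4} are $x/2$ and $-3x/2$, while the exponent of $g$ is an integer. Hence $x/2$ or $3x/2$ is an integer, and $x\in\frac23\Z$.

It remains to exclude $x=\frac43$. Here $n=1$, and $\tilde W$ is generated by a free fermion $\phi$, with $\phi(z)\phi=z^{-1}+2z\tau+\cdots$. The product of the fields $\psi_\pm$ satisfies \eqref{eq:equiv}, so its coefficients lie in $F_1$, as in Lemma \ref{Lem:Phi}. The coefficient of $z$ in $\psi_+(z)\psi_+$ is
\[
v=2\tau\otimes e^{\cc}+v',\qquad v'\in\C[\cc_{(-1)},\cc_{(-2)}]\,e^{\cc}.
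\]
The fields $\cc$ and $e^{\cc}$ commute, and $W$ has central charge $\frac12$. So $v_{(3)}v=e^{2\cc}=e(-1)^2\vac$. By Lemma \ref{Lem:inj} this vector is not in $F_1$, contrary to (U2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Co1}]
Let $U'\subset U$ be the subalgebra generated by $\g$. It suffices to show that $U'$ is the sum of its intersections with the $U^r$. For then its form is nondegenerate, so $U'=V_k(\g)$, and it inherits (U1)--(U3).

Assume this in weights below $w$, and fix a spin $j$. In that component, let $C_s=\Lambda^s\affg_-\otimes U'$ for $s\geq1$, and consider $d_1=a_1+b_1\colon C_1\to U_{w,j}$. Its image is $U'_{w,j}$. As in Lemma \ref{Lem:linear}, $C_1=N+a_2C_2+b_2C_2$. Since $a_1a_2=b_1b_2=0$, the map $d_1$ is homogeneous on $a_2C_2$ and on $b_2C_2$.

Let $v\in N$ be homogeneous. By \eqref{eq:Kostant}, $d_1^*d_1v=\lambda v$, so $a_1^\dagger b_1v=b_1^\dagger a_1v=0$. The Sugawara formula says that $d_1d_1^*=\lambda$ on $U_{w,j}$, where now $d_1$ is defined on all of $\affg_-\otimes U$. So $a_1a_1^\dagger-b_1b_1^\dagger=\lambda$. It follows that $b_1v=0$ if $\lambda\geq0$, and $a_1v=0$ if $\lambda\leq0$. Thus $U'_{w,j}$ is spanned by homogeneous vectors.
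\end{proof}

\begin{proof}[Proof of Corollary \ref{Co2}]
The Higgs ring is a quotient of $S(\g)$, because a monomial of weight $w$ that contains a derivative lies in $F_{w-1}$. The Casimir element maps to zero since $\omega\in F_1$. No power of $e$ maps to zero, by Lemma \ref{Lem:inj}. The graded components of $\C[\cN]$ are irreducible, so the Higgs ring is $\C[\cN]$. For $p=2,3$ the level is admissible and not an integer, and the associated variety is $\cN$ \cite[\S5]{AM}. For $p=1$ we have $V=V^k(\g)$, whose associated variety is $\g^*$.
\end{proof}

Theorem \ref{Th:pol} and its proof hold for every simple Lie algebra, with $\lambda$ replaced by the eigenvalue of the corresponding Laplacian. The argument of this section suggests the following, which we have not proved.

\begin{Conj}
Let $\mathfrak a$ be a simple Lie algebra. If $V_k(\mathfrak a)$ is graded unitary, then the braiding on its ordinary modules is symmetric.
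\end{Conj}

\end{document}
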